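\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[sort]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\val}{\mathsf{val}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\dft}{\mathsf{def}}
\newcommand{\net}{\mathsf{net}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\wel}{\mathsf{wel}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Beyond One Half: Efficiency of Second-Price and Position Auctions for Value Maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
With value maximizers (autobidders) who scale their bids uniformly, the second-price auction, the generalized second-price auction (GSP) and VCG all have price of anarchy $1/2$. We show that standard assumptions on the value distributions break this barrier and separate the formats. For independent $\lambda$-regular values, the price of anarchy of the second-price auction is exactly $(2-\lambda)/(3-\lambda)$, which is $2/3$ for monotone hazard rates. GSP meets the same bound whatever its discount factors are. For monotone hazard rates we also determine the efficiency loss of GSP for every vector of discount factors, up to an absolute constant factor. The loss vanishes as the discount factors become smooth, whereas VCG can still lose half of the welfare. Finally, for log-normal values with arbitrary correlations, we find the exact price of anarchy of the second-price auction.
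\end{abstract}

\section{Introduction}

Ranked lists of ad slots are commonly sold by the generalized second-price (GSP) auction or by VCG. With bidders who maximize quasi-linear utility, both formats perform well. VCG is efficient, GSP has an efficient equilibrium~\citep{edelman2007,varian2007}, and without overbidding the price of anarchy (PoA) of GSP is a constant~\citep{caragiannis2015}.

Today most bids come from autobidders. These agents are \emph{value maximizers}: they maximize the value they obtain, subject to a return-on-investment (ROI) constraint. In the canonical model an autobidder uses \emph{uniform bidding}, that is, it multiplies all of its values by one number. In truthful auctions this is optimal under mild conditions~\citep{aggarwal2019}.

The efficiency theory of these markets keeps arriving at the same answer. The PoA is $1/2$ for the second-price auction~\citep{aggarwal2019}, and it is $1/2$ for both VCG and GSP under uniform bidding~\citep{deng2021,dutting2026}. The starting point of this paper is the work of \citet{deng2023gsp}, who study GSP with unrestricted bids. They show that its PoA can be $0$, and give bounds that improve with the smoothness of the discount factors but stay below $1/2$. So the known guarantees never favor GSP over VCG, and they always allow half of the welfare to be lost. Yet in the simulations of \citet{deng2023empirical}, GSP yields more welfare than VCG. Their paper also points out that worst-case instances may be far from realistic ones. This raises two questions. \emph{Does the barrier of $1/2$ survive the usual distributional assumptions of auction theory? And if it does not, which format is better?}

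\subsection{Our Results}

We answer both questions with tight bounds. The bidders may have different distributions, their number is arbitrary, and the auctions are unmodified: they use no reserves, boosts or information about values.

\paragraph{The exact PoA.}
If values are independent and $\lambda$-regular with $\lambda\in[0,1)$, the PoA of the second-price auction is exactly
\[
\frac{2-\lambda}{3-\lambda}.
\]
This is $2/3$ for monotone hazard rate (MHR) distributions, which are the case $\lambda=0$. It tends to $1/2$ as the class grows toward all regular distributions. The same number is the exact PoA of GSP, taken over all discount factors (Theorems~\ref{thm:main} and~\ref{thm:tight}).

\paragraph{Every vector of discount factors.}
For discount factors $d=(d_1,\dots,d_s)$, with $d_k=0$ for $k>s$, let
\[
\eta(d)=\max_{r\ge1}\frac{d_1-d_{r+1}}{d_1+\dots+d_r}.
\]
For example, $\eta=1/s$ for $s$ identical slots, and $\eta=(1-q)/(1-q^s)$ for $d_k=q^{k-1}$. With independent MHR values, the PoA of GSP is $1-\Theta(\eta(d))$ for \emph{every} $d$, with absolute constants (Theorems~\ref{thm:smooth} and~\ref{thm:tight}). Smooth discount factors thus lead to full efficiency.

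\paragraph{A separation from VCG.}
The PoA of VCG remains $1/2$ for independent uniformly distributed values, even when $\eta(d)$ is arbitrarily small (Theorem~\ref{thm:vcg}). Hence there are markets in which every equilibrium of GSP is almost efficient and an equilibrium of VCG loses almost half of the welfare.

\paragraph{Correlated values.}
Suppose values are jointly log-normal, with arbitrary means and correlations, and each $\ln(v_i/v_j)$ has standard deviation at most $\sigma$. Then the PoA of the second-price auction is exactly $1/(2\Phi(\sigma/2))$, where $\Phi$ is the standard normal distribution function (Theorems~\ref{thm:lognormal} and~\ref{thm:tight}).

\paragraph{Scope.}
To our knowledge, these are the first guarantees above $1/2$ for these auctions in unmodified form that cover arbitrary asymmetric bidders from standard distribution classes. They hold for every profile of multipliers that are at least $1$ and satisfy the ROI constraints, and the matching examples are equilibria. We do not treat budgets.

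For GSP, uniform bidding is a real restriction, and some restriction is necessary. In the model of \citet{deng2023gsp}, take $d=(1,\eps)$. Let a bidder with value uniform on $[1,2]$ bid $0$, and let one with value uniform on $[\eps,2\eps]$ bid $\infty$. This variant of their construction is an equilibrium, and it attains at most a $2\eps$ fraction of the optimal welfare.

\subsection{Further Related Work}

Earlier improvements over $1/2$ change the mechanism. Boosts and reserves help when the platform has information about values~\citep{deng2021,balseiro2021}. Randomization helps with two bidders~\citep{mehta2022,liaw2022}. The first-price auction is efficient under uniform bidding~\citep{deng2021} and has PoA $1/2$ under unrestricted bidding~\citep{liaw2022,deng2022fpa}. See \citet{survey2024} for a survey. For utility maximizers, independence of values is known to improve the PoA of the first-price auction~\citep{hoy2018,jin2022}.

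The classes between MHR and regular distributions are due to \citet{cole2014} and \citet{schweizer2019}. Our single-crossing comparisons follow a standard method of reliability theory~\citep{barlow1975}. Lemma~\ref{lem:closure} is known at both ends of the range of $\lambda$. For $\lambda=0$ it follows from the closure theorem of \citet{birnbaum1966}, whose inductive argument we adapt. \citet{feng2024} prove the cases $\lambda\in\{0,1\}$ for use in revenue maximization, and we borrow their term ``quasi-regular''.

\section{Preliminaries}

\paragraph{Position auctions.}
There are $n$ bidders and $s$ slots with discount factors $d_1\ge\dots\ge d_s>0$. Put $d_k=0$ for $k>s$, $\delta_k=d_k-d_{k+1}$, and $C_r=d_1+\dots+d_r$, with $C_r=0$ for $r\le0$. In each query, bidder $i$ has a random value $v_i\ge0$ with an atomless distribution. An expectation over queries plays the role of the sum over auctions in the finite model. Except in Section~\ref{sec:lognormal} and Theorem~\ref{thm:tight}(c), the values are independent.

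Bidder $i$ bids $b_i=\mu_iv_i$. Let $K_i$ be the rank of this bid, so that the bidder receives value $d_{K_i}v_i$. Let $b_{(k)}$ be the $k$-th largest bid, and let $p_{i,k}$ be the $k$-th largest bid of the bidders other than $i$. Either is $0$ if there are too few bids. Ties have probability zero, and $K_i\le k$ exactly when $b_i>p_{i,k}$. The payment of bidder $i$ is
\[
d_{K_i}\,p_{i,K_i}\quad\text{in GSP},\qquad\qquad \sum_k\delta_k\,p_{i,k}\,\one\{K_i\le k\}\quad\text{in VCG}.
\]
The GSP payment is never smaller than the VCG payment. For $s=1$ both are the second-price auction.

All expected values and payments are linear in $d$. So the model also covers discount factors that vary across queries independently of the values: replace $d$ by its mean. An independent random factor common to all values can be absorbed in the same way.

\paragraph{Equilibria and the price of anarchy.}
Multipliers lie in $[1,A]$ for a cap $A$. A profile $\mu$ is \emph{feasible} if each bidder's expected value is at least its expected payment. It is an \emph{equilibrium} if, in addition, equality holds for every bidder with $\mu_i<A$. This is the definition of \citet{li2024} and \citet{dutting2026}. Expected values and payments are continuous in $\mu$, so equilibria exist by Brouwer's theorem.

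We write $\wel$, $\rev$ and $\opt$ for the expected welfare, revenue and optimal welfare. Feasibility gives $\rev\le\wel$. The PoA of a class of instances is the infimum of $\wel/\opt$ over its instances, all caps and all equilibria.

\paragraph{Value distributions.}
Fix $\lambda\in[0,1)$ and put
\[
c=\frac1{2-\lambda}.
\]
Note that $c\ge1/2$ and $c\ge\lambda$. For a random variable $X\ge0$, write $F_X$ for its distribution function and $S_X=1-F_X$. Define
\[
\Lambda_X(t)=\frac{S_X(t)^{-\lambda}-1}{\lambda}\in[0,\infty],
\]
read as $-\ln S_X(t)$ when $\lambda=0$. An atomless $X$ is
\begin{itemize}
\item \emph{$\lambda$-regular} if $\Lambda_X$ is convex;
\item \emph{quasi-regular} if $\Lambda_X(t)/t$ is nondecreasing;
\item \emph{Pareto} if $\Lambda_X(t)=t/\theta$ for some $\theta>0$, in which case $\bE X=\theta/(1-\lambda)$.
\end{itemize}
The last two notions refer to the same fixed $\lambda$. For $\lambda=0$, the first means MHR and the last means exponential. All three classes are closed under scaling and have finite means. A $\lambda$-regular variable is quasi-regular, and it has the density $f_X=S_X^{1+\lambda}\Lambda_X'$ where $S_X>0$. Here $\Lambda_X'$ denotes the right derivative.

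If $X$ is quasi-regular and $Y$ is Pareto, then $S_X-S_Y$ changes sign at most once, from positive to negative. If $X$ and $Y$ are independent Pareto variables with the same mean $m$, then $\bE\min(X,Y)=\int_0^\infty S_X^2=m(1-\lambda)/(2-\lambda)$, and hence
\begin{equation}\label{eq:pareto}
\bE(X-Y)_+=c\,m .
\end{equation}
We write $\bE[X;E]$ for $\bE[X\one_E]$, and $\lesssim$ for an inequality up to an absolute constant factor.

\section{The Analysis at a Glance}

\paragraph{Where the factor $1/2$ comes from.}
View the allocation as a sum of \emph{levels}. Level $k$ has weight $\delta_k$ and is won by the $k$ highest bidders. Define
\begin{align*}
\val_{i,k}&=\bE[v_i;\,b_i>p_{i,k}], & \pay_{i,k}&=\bE[p_{i,k};\,b_i>p_{i,k}],\\
\net_{i,k}&=\val_{i,k}-\pay_{i,k}, & \dft_{i,k}&=\bE[(p_{i,k}-v_i)_+;\,b_i>p_{i,k}].
\end{align*}
We call $\dft_{i,k}$ a \emph{deficit}. To make level $k$ efficient, we replace some winners by losers. Since $\mu_j\ge1$ for all $j$, every loser has value at most $b_{(k+1)}$, and $b_{(k+1)}=p_{i,k}$ for every winner $i$. Therefore
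\begin{equation}\label{eq:loss}
\opt-\wel\le\sum_i\sum_k\delta_k\,\dft_{i,k}.
\end{equation}
A bidder's weighted deficits are at most its payment, so the loss is at most $\rev\le\wel$. This is the known argument for $1/2$~\citep{aggarwal2019,deng2021}, rearranged. It is tight only if bidders sometimes pay far less than their values and use the savings to pay far more at other times.

\paragraph{Our approach.}
We limit these subsidies in two steps. First we consider a single level (Section~\ref{sec:level}). Its price is an order statistic of independent bids, so it is no more dispersed than a Pareto variable. We deduce that if a bidder breaks even at a level, its deficit there is at most a fraction $c$ of its payment.

The ROI constraint, however, applies only to the sum over levels, so a cheap level can subsidize an expensive one. In VCG this restores the factor $1/2$. In GSP, a bidder who profits in a low slot has a gap below its bid, and the top bidder pays for that gap on top of the VCG price. The second step charges the subsidies between levels to this extra revenue (Section~\ref{sec:aggregate}).

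For smooth discount factors we use the fact that the gaps of different bidders are disjoint intervals. Only a few bidders can then afford multipliers far from $1$, and the loss caused by the others is of second order (Section~\ref{sec:smooth}).

\section{Bounding the Deficit at an Individual Level}\label{sec:level}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:level}
Let the values be independent and $\lambda$-regular, and let all multipliers be at least $1$. For all $i$ and $k$,
\[
\dft_{i,k}\le c\cdot\pay_{i,k}+(1-c)\,(-\net_{i,k})_+ .
\]
\end{lemma}

We first control the distribution of the price. Let $\psi(x)=(x-x^{1+\lambda})/\lambda$ on $[0,1]$, read as $-x\ln x$ when $\lambda=0$. The function $\psi$ is concave, vanishes at $0$ and $1$, and has a convex derivative. If $X$ has a density, then $tf_X(t)\ge\psi(S_X(t))$ is equivalent to $t\Lambda_X'(t)\ge\Lambda_X(t)$ where $S_X(t)>0$. So $X$ is quasi-regular exactly when this inequality holds almost everywhere. Pareto variables satisfy it with equality.

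\begin{lemma}\label{lem:closure}
Every order statistic of independent $\lambda$-regular variables is quasi-regular.
\end{lemma}
\begin{proof}
Let $h(x_1,\dots,x_m)$ be the probability of an increasing event of $m$ independent bits with means $x_1,\dots,x_m$. We claim that
\[
\sum_j\psi(x_j)\,\partial_jh\ge\psi(h).
\]
For $m=0$ both sides are zero. For the inductive step, let $x=x_m$, and let $u$ and $u+y$ be the probabilities of the event when the last bit is $0$ and $1$. Then $h=u+xy$ and $y\ge0$. By induction the left side is at least $y\psi(x)+(1-x)\psi(u)+x\psi(u+y)$. It remains to show that
\[
\psi(u+xy)-(1-x)\psi(u)-x\psi(u+y)\le y\,\psi(x).
\]
Since $\psi'$ is convex, the left side is nonincreasing in $u$. At $u=0$ it equals $y^{1+\lambda}\psi(x)\le y\psi(x)$. This proves the claim.

An order statistic $p$ of $X_1,\dots,X_m$ has $S_p(t)=h(S_{X_1}(t),\dots,S_{X_m}(t))$ for such an $h$. Hence, almost everywhere,
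\[
tf_p(t)=\sum_jtf_{X_j}(t)\,\partial_jh\ge\sum_j\psi(S_{X_j}(t))\,\partial_jh\ge\psi(S_p(t)).\qedhere
\]
\end{proof}

The next lemma lets us replace a quasi-regular variable by a Pareto variable.

\begin{lemma}\label{lem:compare}
Let $X$ be quasi-regular, and let $g$ be a real function on $(0,\infty)$ with positive part $g_+$.
\begin{enumerate}
\item[(a)] Suppose $g$ is integrable and $g_+$ is nonincreasing. If $\int gF_Y\le0$ for all Pareto $Y$ with $\bE Y\ge\bE X$, then $\int gF_X\le0$.
\item[(b)] Suppose $g$ is bounded and $g_+$ is nondecreasing. If $\int gS_Y\le0$ for all Pareto $Y$ with $\bE Y\le\bE X$, then $\int gS_X\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $g$ is positive somewhere. Let $Y_0$ be Pareto with the same mean as $X$. Then $S_X-S_{Y_0}$ has integral zero, and there is a point $t^*\in(0,\infty)$ at which it vanishes, before which it is nonnegative, and after which it is nonpositive.

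Suppose $g(t^*)>0$. In case (a), $(g-g(t^*))(F_X-F_{Y_0})\le0$ everywhere. In case (b), $(g-g(t^*))(S_X-S_{Y_0})\le0$ everywhere. Integrating proves the claim in both cases.

Suppose $g(t^*)\le0$, and let $x\in(0,\infty)$ be the boundary point of $\{g>0\}$. In case (a), $x\le t^*$. If $F_X(x)=0$, then $gF_X\le0$ everywhere. Otherwise choose a Pareto $Y$ with $\Lambda_Y(x)=\Lambda_X(x)$. Since $\Lambda_X(x)/x\le\Lambda_X(t^*)/t^*$, we have $\bE Y\ge\bE X$. Also $g\,(F_X-F_Y)\le0$ everywhere, which proves (a). In case (b), $x\ge t^*$. If $S_X(x)=0$, then $gS_X\le0$ everywhere. Otherwise the same choice of $Y$ gives $\bE Y\le\bE X$ and $g\,(S_X-S_Y)\le0$ everywhere.
\end{proof}

The heart of the section is an inequality between the utilities of bidding $v$ and of bidding $\mu v$, each measured as if the bid were the value.

\begin{lemma}\label{lem:scales}
Let $v$ be $\lambda$-regular, let $p$ be quasi-regular and independent of $v$, and suppose $\bE p\ge\bE v$. For every $\mu>1$,
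\[
\bE(v-p)_+\le\frac{c}{\mu-1}\,\bE(\mu v-p)_+ .
\]
\end{lemma}
\begin{proof}
Put $\kappa=c/(\mu-1)$ and $\Gamma(v,p)=\bE(v-p)_+-\kappa\,\bE(\mu v-p)_+$. Then $\Gamma(v,p)=\int g_1F_p=\int g_2S_v$, where
\[
g_1(t)=S_v(t)-\kappa S_v(t/\mu),\qquad g_2(t)=F_p(t)-\kappa\mu F_p(\mu t).
\]

\paragraph{Making $p$ Pareto.}
We claim that $(g_1)_+$ is nonincreasing. It vanishes where $S_v(t)=0$. Elsewhere it equals $S_v(t/\mu)\,(r(t)-\kappa)_+$, with $r(t)=S_v(t)/S_v(t/\mu)$. So it suffices to show that $\{t:r(t)>a\}$ is an initial interval for each $a\ge\kappa$.

For $\lambda=0$, convexity of $\Lambda_v$ makes $r$ nonincreasing. For $\lambda>0$, the function $L=S_v^{-\lambda}$ is convex and nondecreasing, and $r(t)>a$ means $L(t)-a^{-\lambda}L(t/\mu)<0$. Using $x^\lambda\le1+\lambda x$ and $\lambda(2-\lambda)\le1$, we get
\[
a^{-\lambda}\le\bigl((2-\lambda)(\mu-1)\bigr)^\lambda\le1+\lambda(2-\lambda)(\mu-1)\le\mu .
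\]
So the derivative $L'(t)-a^{-\lambda}\mu^{-1}L'(t/\mu)$ is nonnegative, and the claim follows. By Lemma~\ref{lem:compare}(a), we may assume that $p$ is Pareto with $\bE p\ge\bE v$.

\paragraph{Making $v$ Pareto.}
Now $tf_p(t)/F_p(t)=\psi(S_p(t))/(1-S_p(t))$. This is nonincreasing in $t$, because $\psi$ is concave and $\psi(1)=0$. Hence $F_p(t)/F_p(\mu t)$ is nondecreasing, and so is $(g_2)_+$. By Lemma~\ref{lem:compare}(b), we may assume that $v$ is also Pareto, still with $\bE v\le\bE p$.

\paragraph{Making the means equal.}
We may assume that $g_2$ is positive somewhere. Then $g_2\le0$ before some point $x\ge0$, and $g_2>0$ after it. Let $v_0$ be an independent copy of $p$. The ratio $S_v/S_{v_0}$ is nonincreasing, so
\[
\Gamma(v,p)\le\frac{S_v(x)}{S_{v_0}(x)}\,\Gamma(v_0,p).
\]
By \eqref{eq:pareto} and $\bE(\mu v_0-p)_+\ge(\mu-1)\bE p$, we have $\Gamma(v_0,p)\le c\,\bE p-\kappa(\mu-1)\bE p=0$.
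\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Write $v=v_i$, $p=p_{i,k}$ and $\mu=\mu_i$. If $\mu=1$ or $\pay_{i,k}=0$, the deficit is zero, so assume otherwise. By Lemma~\ref{lem:closure}, $p$ is quasi-regular. For $y\in[1,\infty]$, let $\val(y)$, $\pay(y)$ and $\dft(y)$ be the three quantities with the winning event replaced by $\{p<yv\}$. They are continuous in $y$, and
\[
\dft(y)=\bE(v-p)_++\pay(y)-\val(y).
\]

First suppose $\pay(\mu)\ge\val(\mu)$. Since $p\ge v$ whenever the bidder loses, $\bE p\ge\bE v$. Lemma~\ref{lem:scales} gives
\[
\bE(v-p)_+\le\frac c{\mu-1}\bigl(\mu\,\val(\mu)-\pay(\mu)\bigr)\le c\,\val(\mu).
\]
Thus $\dft(\mu)\le c\,\pay(\mu)+(1-c)(\pay(\mu)-\val(\mu))$, as required.

Now suppose $\pay(\mu)<\val(\mu)$. The ratio $\dft(y)/\pay(y)$ is the average of $(1-v/p)_+$ over $\{p/v<y\}$, weighted by $p$. It is therefore nondecreasing in $y$, and it suffices to find $y\ge\mu$ with $\dft(y)\le c\,\pay(y)$.

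If $\bE p>\bE v$, then by continuity some finite $y>\mu$ has $\pay(y)=\val(y)$, and the first case applies to it. If $\bE p\le\bE v$, take $y=\infty$ and put $v'=v\cdot\bE p/\bE v$. Then
\[
\dft(\infty)\le\bE(p-v')_+=\bE(v'-p)_+\le c\,\bE p=c\,\pay(\infty).
\]
The last inequality is Lemma~\ref{lem:scales} for $v'$ and $p$, with its multiplier tending to infinity.
\end{proof}

\section{Aggregating the Deficits of All Levels}\label{sec:aggregate}

We now prove the main guarantee.

\begin{theorem}\label{thm:main}
Let the values be independent and $\lambda$-regular, and let $d$ be arbitrary. Every feasible profile of GSP satisfies
\[
\opt-\wel\le\frac{\rev}{2-\lambda},\qquad\text{and hence}\qquad \wel\ge\frac{2-\lambda}{3-\lambda}\,\opt .
\]
The same holds for VCG when the slots are identical.
\end{theorem}

In an equilibrium with no bidder at the cap, $\rev=\wel$. In that case the theorem also bounds the revenue against the first-best benchmark $\opt$.

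The proof needs one more fact: a bidder with a large multiplier who profits at the first level profits at every level.

\begin{lemma}\label{lem:monotone}
Suppose $1-1/\mu_i\ge\lambda$ and $\net_{i,1}>0$. Then $\net_{i,k}\ge0$ for all $k$.
\end{lemma}
\begin{proof}
Put $\mu=\mu_i$ and $z=1-1/\mu$. Let $S,f,\Lambda$ refer to $v_i$, and let $F_k$ be the distribution function of $p_{i,k}$. Then
\[
\net_{i,k}=\bE(\mu v_i-p_{i,k})_+-(\mu-1)\val_{i,k}=\mu\int_0^\infty F_k(\mu t)\,g(t)\dd t,
\]
where $g(t)=S(t)-ztf(t)$. Where $S>0$,
\[
g=S^{1+\lambda}\bigl(1-\lambda(t\Lambda'-\Lambda)-(z-\lambda)\,t\Lambda'\bigr).
\]
By convexity, $t\Lambda'-\Lambda$ and $t\Lambda'$ are nondecreasing. So $g\ge0$ before some point $x$, and $g\le0$ after it. If $x=\infty$ we are done. Otherwise $F_1(\mu x)>0$, because $\net_{i,1}>0$.

Where $F_1(t)>0$,
\[
\frac{F_k(t)}{F_1(t)}=\sum_{J\subseteq[n]\setminus\{i\},\ |J|<k}\ \prod_{j\in J}\frac{\Pr[b_j>t]}{\Pr[b_j\le t]},
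\]
which is nonincreasing in $t$. With $a=F_k(\mu x)/F_1(\mu x)$, we get $F_k(\mu t)g(t)\ge aF_1(\mu t)g(t)$ for almost all $t$. Thus $\net_{i,k}\ge a\cdot\net_{i,1}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For VCG with identical slots, only level $s$ has positive weight, and feasibility says that $\net_{i,s}\ge0$. The claim follows from \eqref{eq:loss} and Lemma~\ref{lem:level}.

For GSP, let $P_i=p_{i,K_i}$ be the next bid below $b_i$, and define
\[
\gap_i=\bE\bigl[d_{K_i}(b_i-P_i);\,K_i\ge2\bigr].
\]
The top bidder's GSP payment exceeds its VCG payment by
\[
\sum_k\delta_k\bigl(b_{(2)}-b_{(k+1)}\bigr)=\sum_{\ell\ge2}d_\ell\bigl(b_{(\ell)}-b_{(\ell+1)}\bigr),
\]
and the expectation of this is $\sum_i\gap_i$. Every other bidder pays at least its VCG payment. Hence
\[
\sum_i\Bigl(\sum_k\delta_k\,\pay_{i,k}+\gap_i\Bigr)\le\rev .
\]
By \eqref{eq:loss}, it suffices to show for each bidder $i$ that
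\begin{equation}\label{eq:bidder}
\sum_k\delta_k\,\dft_{i,k}\le c\,\Bigl(\sum_k\delta_k\,\pay_{i,k}+\gap_i\Bigr).
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose $1-1/\mu_i\le c$. Whenever $i$ wins level $k$, we have $v_i>p_{i,k}/\mu_i$. So $\dft_{i,k}\le c\,\pay_{i,k}$ for all $k$.

\item Suppose $1-1/\mu_i>c$ and $\net_{i,1}>0$. Since $c\ge\lambda$, Lemmas~\ref{lem:monotone} and~\ref{lem:level} again give $\dft_{i,k}\le c\,\pay_{i,k}$ for all $k$.

\item Suppose $\net_{i,1}\le0$. Let $m_k=\bE[v_i-P_i;\,K_i\le k]$. Since $P_i\ge p_{i,k}$ when $K_i\le k$, we have $m_k\le\net_{i,k}$. Since $m_1=\net_{i,1}\le0$ and $v_i\le b_i$, we also have
\[
(m_k)_+\le\bE[b_i-P_i;\,2\le K_i\le k].
\]
Feasibility in GSP says exactly that $\sum_k\delta_km_k\ge0$. Therefore
\[
\sum_k\delta_k(-\net_{i,k})_+\le\sum_k\delta_k(-m_k)_+\le\sum_k\delta_k(m_k)_+\le\gap_i .
\]
Now \eqref{eq:bidder} follows from Lemma~\ref{lem:level} and $1-c\le c$.
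\end{itemize}
So $\opt-\wel\le c\cdot\rev\le c\cdot\wel$, and $1/(1+c)=(2-\lambda)/(3-\lambda)$.
\end{proof}

\section{Smooth Discount Factors}\label{sec:smooth}

The next theorem shows that the loss of GSP vanishes with $\eta(d)$, for any number of bidders.

\begin{theorem}\label{thm:smooth}
Let the values be independent and MHR, and let $d$ be arbitrary. Every feasible profile of GSP satisfies $\opt-\wel\lesssim\eta(d)\cdot\rev$.
\end{theorem}

We use three standard facts about an MHR variable $X$ with mean $m$~\citep{barlow1975}.
\begin{enumerate}
\item[(M1)] Given $X>u$, the residual $X-u$ is MHR, and its mean is nonincreasing in $u$.
\item[(M2)] $\Pr[X\le x]\le x/m$ for all $x\ge0$.
\item[(M3)] $\bE X^3\le6m^3$.
\end{enumerate}

Normalize $d_1=1$ and write $\eta=\eta(d)$, so that $1-d_{r+1}\le\eta C_r$ for all $r\ge0$. By Theorem~\ref{thm:main}, we may assume $\eta\le1/4$ and $\rev>0$. Let $N(u)$ be the number of bids above $u$. Then
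\begin{equation}\label{eq:rev}
\rev=\bE\int_0^\infty C_{N(u)-1}\dd u .
\end{equation}
Put $\tau=4\eta\cdot\rev$. By \eqref{eq:rev}, $\bE C_{N(\tau)}\le1+\rev/\tau$. So $\bE d_{1+N(\tau)}\ge1-\eta-1/4\ge1/2$. By independence,
\begin{equation}\label{eq:half}
\bE[d_{K_i}\mid v_i]\ge1/2\qquad\text{whenever }b_i>\tau .
\end{equation}
Let $\phi_i(u)=\bE[(u-v_i)_+;\,b_i>u]$ be the deficit of bidder $i$ at a fixed price $u$. Then $\dft_{i,k}=\bE\phi_i(p_{i,k})$. The main step bounds the deficits at one price together with all deficits at lower prices.

\begin{lemma}\label{lem:fixed}
For $t\ge\tau$, let $T_i=\phi_i(t)+\sum_k\delta_k\,\bE[\phi_i(p_{i,k});\,p_{i,k}\le t]$. Then $\sum_iT_i\lesssim t$.
\end{lemma}
\begin{proof}
Put $\nu_i=\min(\mu_i,2)$, and define
\[
z_i=1-1/\nu_i,\qquad y_i=\nu_iv_i,\qquad w_i=\max\bigl(y_i,\min(b_i,t)\bigr),\qquad H_i=\bE[d_{K_i}(w_i-v_i)].
\]
Note that $v_i\le w_i\le b_i$, and that $w_i=y_i$ whenever $w_i>t$. Let $q_i=\Pr[y_i>t]$. When $q_i>0$, let $\rho_i=\bE[y_i-t\mid y_i>t]$. By (M1), $\rho_i\le\bE y_i$.

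\paragraph{Bounds on $T_i$.}
Suppose $\phi_i(u)\le\theta\,\bE[w_i-v_i;\,b_i>u]$ for all $u\le t$. Then the first term of $T_i$ is at most $2\theta H_i$ by \eqref{eq:half}, and the second is at most $\theta H_i$ by independence. The hypothesis always holds with $\theta=1$, so $T_i\le3H_i$.

We claim that, when $q_i>0$,
\begin{equation}\label{eq:T}
T_i\lesssim\frac{z_i\,t\,H_i}{\rho_i}\ \ \text{if }\rho_i\le2t,\qquad\text{and}\qquad T_i\lesssim\frac{z_i^2\,t^2}{\rho_i}\ \ \text{in all cases}.
\end{equation}
If $\mu_i\le2$, then $y_i=w_i=b_i$. For $u\le t$, (M1) and (M2) give
\[
\phi_i(u)\le z_iu\Pr[u<b_i<\mu_iu]\le z_iu\Pr[b_i>u]\cdot\frac{2z_it}{\rho_i}.
\]
So we can take $\theta=2z_it/\rho_i$, which gives the first bound. Also $\phi_i(u)\le2z_i^2t^2/\rho_i$, which gives the second.

If $\mu_i>2$, then $z_i=1/2$. The first bound follows from $T_i\le3H_i$. The second follows because, by (M2), $\phi_i(u)\le t\Pr[y_i<2t]\le2t^2/\rho_i$ for $u\le t$.

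\paragraph{Disjoint gaps.}
As before, let $P_i$ be the next bid below $b_i$. By feasibility,
\[
H_i\le\bE[d_{K_i}(w_i-P_i)]\le\bE(w_i-P_i)_+=a_i+\gamma_i ,
\]
where $a_i$ and $\gamma_i$ are the expected lengths of the parts of the interval $(P_i,w_i)$ below and above $t$. These intervals lie in $(P_i,b_i)$, so they are pairwise disjoint. Thus $\sum_ia_i\le t$, and for every set $B$ of bidders,
\begin{equation}\label{eq:disjoint}
\sum_{i\in B}\gamma_i\le\bE\max_{i\in B}\,(y_i-t)_+ .
\end{equation}
The bidders with $\gamma_i\le a_i$ contribute at most $6t$ to $\sum_iT_i$.

From now on consider only bidders with $\gamma_i>a_i$. They have $q_i>0$, and by \eqref{eq:half},
\[
2\gamma_i\ge H_i\ge\bE[d_{K_i}z_iy_i;\,y_i>t]\ge z_iq_i(t+\rho_i)/2 .
\]
If $\rho_i>2t$, then $q_i\ge1/2$ by (M2). Substituting these bounds on $H_i$ and $z_i$ into \eqref{eq:T} gives
\begin{equation}\label{eq:second}
T_i\lesssim\frac{\gamma_i^2}{q_i\rho_i}\cdot\min\Bigl(1,\frac{t^2}{\rho_i^2}\Bigr).
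\end{equation}

\paragraph{Summing over scales.}
Fix $\ell\in\mathbb Z$, let $\rho=2^\ell t$, and let $B$ consist of the bidders under consideration with $\rho/2<\rho_i\le\rho$. For $i\in B$ put $x_i=\gamma_i/(q_i\rho)$, which is at most $1$. For $x\in(0,1]$, let $Q(x)$ be the sum of $q_i$ over $\{i\in B:x_i\ge x\}$. Applying \eqref{eq:disjoint} to this set and using (M3),
\[
x\,Q(x)\,\rho\le\Bigl(\sum_{i\in B:\,x_i\ge x}\bE(y_i-t)_+^3\Bigr)^{1/3}\le(6Q(x))^{1/3}\rho .
\]
So $Q(x)\le\sqrt6\,x^{-3/2}$, and
\[
\sum_{i\in B}\frac{\gamma_i^2}{q_i}=\rho^2\int_0^12x\,Q(x)\dd x\le4\sqrt6\,\rho^2 .
\]
By \eqref{eq:second}, $\sum_{i\in B}T_i\lesssim2^{-|\ell|}t$. Summing over $\ell$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We split the bound $\sum_{i,k}\delta_k\bE\phi_i(p_{i,k})$ from \eqref{eq:loss} into three parts. Level $1$ contributes at most $\delta_1\bE b_{(2)}\le\eta\cdot\rev$. The prices $p_{i,k}\le\tau$ contribute $O(\tau)=O(\eta\cdot\rev)$, by Lemma~\ref{lem:fixed} with $t=\tau$.

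The remaining terms have $k\ge2$ and $p_{i,k}>\tau$. By Lemma~\ref{lem:fixed}, $\sum_i\phi_i(u)\lesssim u$ for every $u>\tau$. Each $p_{i,k}$ equals $b_{(k)}$ or $b_{(k+1)}$. So, in every realization,
\[
\sum_i\phi_i(p_{i,k})\,\one\{p_{i,k}>\tau\}\lesssim b_{(k)} .
\]
Finally, $\sum_{k=2}^N\delta_k\le1-d_{N+1}\le\eta C_N\le2\eta C_{N-1}$ for $N\ge2$. Together with \eqref{eq:rev}, this gives
\[
\bE\sum_{k\ge2}\delta_kb_{(k)}=\bE\int_0^\infty\sum_{k=2}^{N(u)}\delta_k\dd u\le2\eta\cdot\rev .\qedhere
\]
\end{proof}

\section{Correlated Log-Normal Values}\label{sec:lognormal}

Inequality \eqref{eq:loss} does not use independence. For log-normal values, the Gaussian isoperimetric inequality~\citep{sudakov1974,borell1975} can replace the arguments of Section~\ref{sec:level}. We use it in this form: if $X$ is a $\sigma$-Lipschitz function of a standard Gaussian vector, then $\Phi^{-1}(\Pr[X\le x])-x/\sigma$ is nondecreasing in $x$.

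\begin{theorem}\label{thm:lognormal}
Let $(\ln v_1,\dots,\ln v_n)$ be Gaussian with nonsingular covariance, and suppose $\operatorname{Var}(\ln v_i-\ln v_j)\le\sigma^2$ for all $i,j$. In the second-price auction, and in VCG with identical slots, every feasible profile satisfies $\wel\ge\opt/(2\Phi(\sigma/2))$.
\end{theorem}
\begin{proof}
If $n\le s$ there is no loss, so let $n>s$. Fix $i$, and reweight the probability measure by $v_i/\bE v_i$. The log-values remain Gaussian with the same covariance. Let $R=p_{i,s}/v_i$. Then $\ln R$ is an order statistic of the variables $\ln\mu_j+\ln v_j-\ln v_i$, $j\ne i$. So it is a $\sigma$-Lipschitz function of a standard Gaussian vector.

Let $R'$ be $R$ conditioned on the winning event $\{R<\mu_i\}$, and let $a$ be the probability of this event. The function $I=\Phi'\circ\Phi^{-1}$ is concave with $I(0)=0$, so $aI(u/a)\le I(u)$. Hence $\Phi^{-1}(u/a)-\Phi^{-1}(u)$ is nondecreasing on $(0,a)$. It follows that $\Phi^{-1}(\Pr[\ln R'\le x])-x/\sigma$ is nondecreasing too.

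Put $m=\bE R'=\pay_{i,s}/\val_{i,s}$, which is at most $1$ by feasibility. Let $Y$ be log-normal with mean $m$ and $\operatorname{Var}(\ln Y)=\sigma^2$. The distribution function of $R'$ crosses that of $Y$ once, from below, and the means agree. So $R'$ is smaller than $Y$ in the convex order, and
\[
\frac{\dft_{i,s}}{\val_{i,s}}=\bE(R'-1)_+\le\bE(Y-m)_+=m\,\bigl(2\Phi(\sigma/2)-1\bigr).
\]
By \eqref{eq:loss}, $\opt-\wel\le(2\Phi(\sigma/2)-1)\,\rev$, and $\rev\le\wel$.
\end{proof}

We do not know the PoA of GSP with several slots in this correlated model.

\section{Tightness of the Bounds}

We first give equilibria that match the three guarantees. We then show that VCG satisfies neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:smooth} for general discount factors.

\begin{theorem}\label{thm:tight}
\begin{enumerate}
\item[(a)] For independent $\lambda$-regular values, the PoA of the second-price auction is at most $(2-\lambda)/(3-\lambda)$.
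\item[(b)] For every $d$, the PoA of GSP with discount factors $d$ and independent MHR values is at most $1-\eta(d)/1200$.
\item[(c)] For values as in Theorem~\ref{thm:lognormal}, the PoA of the second-price auction is at most $1/(2\Phi(\sigma/2))$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $u_1,u_2$ be independent Pareto variables with mean $1$ and survival function $S$. Let $v_1=u_1+\eps$, and let $v_2$ be $u_2$ conditioned on $u_2\le T$. Both are $\lambda$-regular. For $v_2$, this holds because $\Lambda'_{v_2}(t)$ is a constant multiple of the increasing function $(S(t)/(S(t)-S(T)))^{1+\lambda}$.

Take $\mu_1=A>T/\eps$ and $\mu_2=1$. Bidder $1$ always wins, and pays $\bE v_2\le1<\bE v_1$. Bidder $2$ has zero value and zero payment. This is an equilibrium with welfare $1+\eps$. As $\eps\to0$ and $T\to\infty$, the optimum tends to $\bE\max(u_1,u_2)=1+c$ by \eqref{eq:pareto}.

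(b) If $s=1$, then $\eta=1$ and (a) applies. Otherwise choose $r\ge2$ with $(d_1-d_{r+1})/C_r\ge\eta/2$. If the maximum defining $\eta$ is attained at $1$, then $r=2$ works. Take $r$ bidders with values uniform on $[1,1.1]$ and a common multiplier $\mu$. Add a bidder $0$ with value uniform on $[1/2,9/2]$ and multiplier $A=5$.

Suppose bidder $0$ always takes the first slot, and let $v_{(k)}$ be the $k$-th largest value of the others. Their total value is $V$ and their total payment is $\mu\Pi$, where
\[
V=\sum_{k=1}^rd_{k+1}\bE v_{(k)},\qquad \Pi=\sum_{k=1}^{r-1}d_{k+1}\bE v_{(k+1)} .
\]
Set $\mu=V/\Pi$, which lies in $[1,2.2]$. By symmetry, each of their ROI constraints is tight. Their bids are at most $2.42$, so bidder $0$ does always take the first slot, and it pays less than its expected value $2.5\,d_1$. Thus we have an equilibrium.

With probability $1/16$ we have $v_0\le3/4$. In that event, moving bidder $0$ to position $r+1$ and the others up gains at least $(d_1-d_{r+1})/4$. Also $\opt\le4.5\,C_{r+1}\le9C_r$. So $1-\wel/\opt\ge\eta/1152$.

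(c) Let $u_1,u_2$ be independent log-normal variables with mean $1$ and $\operatorname{Var}(\ln u_j)=\sigma^2/2$. Then $\bE\max(u_1,u_2)=2\Phi(\sigma/2)$. Take $v_1=(1+2\eps)u_1$, $v_2=u_2$ and $\mu_1=A$.

Under the measure weighted by $v_2$, the ratio $R=Av_1/v_2$ is log-normal, and its median tends to infinity with $A$. By the Gaussian tail, $\bE[R\mid R<y]\to y$ for each fixed $y$. So for large $A$, some $\mu_2\in(1,1+\eps)$ has $\bE[R\mid R<\mu_2]=1$, which makes the constraint of bidder $2$ tight. Bidder $1$ pays at most $1+\eps$, and its value tends to $1+2\eps$. Hence the profile is an equilibrium for large $A$, and its welfare tends to $1+2\eps$. Now let $\eps\to0$.
\end{proof}

\begin{theorem}\label{thm:vcg}
For every integer $r\ge1$, the PoA of VCG over independent uniformly distributed values and discount factors with $\eta(d)\le1/r$ is exactly $1/2$.
\end{theorem}
\begin{proof}
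The PoA is at least $1/2$ by \eqref{eq:loss}. For the other direction, let $1/\eps$ be a large integer, and put $a=\eps^2$ and $M=r/\eps^3$. There are $r$ slots with discount factor $1$, followed by $M$ slots with discount factor $a$. Then $\eta(d)\le1/r$. There are $r$ \emph{strong} bidders with values uniform on $[1,1+\eps]$, and $M$ \emph{weak} bidders with values uniform on $[\eps,\eps(1+\eps)]$. Thus
\[
\opt\ge r+aM\eps=2r .
\]
Every bidder receives weight $a$ for free. Each of the top $r$ bidders receives an additional $1-a$ and pays $(1-a)b_{(r+1)}$.

Give the strong bidders the multiplier $\mu$ and the weak bidders the multiplier $\mu\beta/\eps$, where $\beta\in[1/(1+\eps),1+\eps]$. The allocation depends only on $\beta$. Write $V_{\mathrm s},V_{\mathrm w}$ for the total values of the two groups, and $\mu\Pi_{\mathrm s},\mu\Pi_{\mathrm w}$ for their total payments. The four quantities $V_{\mathrm s},V_{\mathrm w},\Pi_{\mathrm s},\Pi_{\mathrm w}$ are continuous functions of $\beta$, and $V_{\mathrm s}$, $V_{\mathrm w}$ and $\Pi_{\mathrm s}+\Pi_{\mathrm w}$ are positive.

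At the lower end of the range of $\beta$ we have $\Pi_{\mathrm w}=0$, and at the upper end $\Pi_{\mathrm s}=0$. So some $\beta$ satisfies $V_{\mathrm s}\Pi_{\mathrm w}=V_{\mathrm w}\Pi_{\mathrm s}$, and there both $\Pi_{\mathrm s}$ and $\Pi_{\mathrm w}$ are positive. Set $\mu=V_{\mathrm s}/\Pi_{\mathrm s}$. By symmetry, every ROI constraint is tight. No bidder pays more than its bid per unit of allocation, so tightness forces both multipliers to be at least $1$. For a large enough cap this is an equilibrium, and $\wel=\rev$.

Let $y$ be the expected fraction of the top $r$ slots won by strong bidders. If $y\le\eps$, then
\[
\wel\le(1+\eps)(ar+aM\eps+ry+r\eps)=(1+O(\eps))\,r .
\]
Suppose $y>\eps$. All bids lie between $\mu/(1+\eps)$ and $\mu(1+\eps)^2$. Tightness for the strong bidders gives
\[
\frac{(1-a)\,ry\,\mu}{1+\eps}\le V_{\mathrm s}\le(1+\eps)\,r(a+y)\le(1+\eps)^2\,ry .
\]
So $\mu\le1+O(\eps)$, and $\wel=\rev\le r\mu(1+\eps)^2=(1+O(\eps))\,r$. In both cases $\wel/\opt\le1/2+O(\eps)$.
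\end{proof}

On these same instances, Theorem~\ref{thm:smooth} shows that every equilibrium of GSP attains a $1-O(1/r)$ fraction of the optimal welfare.

\begin{thebibliography}{99}

\bibitem[Aggarwal et~al.(2019)]{aggarwal2019}
G.~Aggarwal, A.~Badanidiyuru, and A.~Mehta. Autobidding with constraints. In \emph{WINE}, 2019.

\bibitem[Aggarwal et~al.(2024)]{survey2024}
G.~Aggarwal et~al. Auto-bidding and auctions in online advertising: A survey. arXiv:2408.07685, 2024.

\bibitem[Balseiro et~al.(2021)]{balseiro2021}
S.~Balseiro, Y.~Deng, J.~Mao, V.~Mirrokni, and S.~Zuo. Robust auction design in the auto-bidding world. In \emph{NeurIPS}, 2021.

\bibitem[Barlow and Proschan(1975)]{barlow1975}
R.~E. Barlow and F.~Proschan. \emph{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston, 1975.

\bibitem[Birnbaum et~al.(1966)]{birnbaum1966}
Z.~W. Birnbaum, J.~D. Esary, and A.~W. Marshall. A stochastic characterization of wear-out for components and systems. \emph{Annals of Mathematical Statistics}, 37, 1966.

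\bibitem[Borell(1975)]{borell1975}
C.~Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Inventiones Mathematicae}, 30, 1975.

\bibitem[Caragiannis et~al.(2015)]{caragiannis2015}
I.~Caragiannis, C.~Kaklamanis, P.~Kanellopoulos, M.~Kyropoulou, B.~Lucier, R.~Paes~Leme, and \'E.~Tardos. Bounding the inefficiency of outcomes in generalized second price auctions. \emph{Journal of Economic Theory}, 156, 2015.

\bibitem[Cole and Roughgarden(2014)]{cole2014}
R.~Cole and T.~Roughgarden. The sample complexity of revenue maximization. In \emph{STOC}, 2014.

\bibitem[Deng et~al.(2021)]{deng2021}
Y.~Deng, J.~Mao, V.~Mirrokni, and S.~Zuo. Towards efficient auctions in an auto-bidding world. In \emph{WWW}, 2021.

\bibitem[Deng et~al.(2022)]{deng2022fpa}
Y.~Deng, J.~Mao, V.~Mirrokni, H.~Zhang, and S.~Zuo. Efficiency of the first-price auction in the autobidding world. arXiv:2208.10650, 2022.

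\bibitem[Deng et~al.(2023a)]{deng2023gsp}
Y.~Deng, M.~Mahdian, J.~Mao, V.~Mirrokni, H.~Zhang, and S.~Zuo. Efficiency of the generalized second-price auction for value maximizers. arXiv:2310.03105, 2023.

\bibitem[Deng et~al.(2023b)]{deng2023empirical}
Y.~Deng, J.~Mao, V.~Mirrokni, Y.~Teng, and S.~Zuo. Non-uniform bid-scaling and equilibria for different auctions: An empirical study. arXiv:2311.10679, 2023.

\bibitem[D\"utting et~al.(2026)]{dutting2026}
P.~D\"utting, Y.~Li, R.~Paes~Leme, K.~Spendlove, and Y.~Teng. Autobidding equilibria in sponsored shopping. arXiv:2602.21966, 2026.

\bibitem[Edelman et~al.(2007)]{edelman2007}
B.~Edelman, M.~Ostrovsky, and M.~Schwarz. Internet advertising and the generalized second-price auction: Selling billions of dollars worth of keywords. \emph{American Economic Review}, 97, 2007.

\bibitem[Feng and Jin(2024)]{feng2024}
Y.~Feng and Y.~Jin. Beyond regularity: Simple versus optimal mechanisms, revisited. arXiv:2411.03583, 2024.

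\bibitem[Hoy et~al.(2018)]{hoy2018}
D.~Hoy, S.~Taggart, and Z.~Wang. A tighter welfare guarantee for first-price auctions. In \emph{STOC}, 2018.

\bibitem[Jin and Lu(2022)]{jin2022}
Y.~Jin and P.~Lu. First price auction is $1-1/e^2$ efficient. In \emph{FOCS}, 2022.

\bibitem[Li and Tang(2024)]{li2024}
J.~Li and P.~Tang. Vulnerabilities of single-round incentive compatibility in auto-bidding: Theory and evidence from ROI-constrained online advertising markets. In \emph{IJCAI}, 2024.

\bibitem[Liaw et~al.(2022)]{liaw2022}
C.~Liaw, A.~Mehta, and A.~Perlroth. Efficiency of non-truthful auctions under auto-bidding. arXiv:2207.03630, 2022.

\bibitem[Mehta(2022)]{mehta2022}
A.~Mehta. Auction design in an auto-bidding setting: Randomization improves efficiency beyond VCG. In \emph{WWW}, 2022.

\bibitem[Schweizer and Szech(2019)]{schweizer2019}
N.~Schweizer and N.~Szech. Performance bounds for optimal sales mechanisms beyond the monotone hazard rate condition. \emph{Journal of Mathematical Economics}, 82, 2019.

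\bibitem[Sudakov and Tsirelson(1974)]{sudakov1974}
V.~N. Sudakov and B.~S. Tsirelson. Extremal properties of half-spaces for spherically invariant measures. \emph{Zapiski Nauchnykh Seminarov LOMI}, 41, 1974.

\bibitem[Varian(2007)]{varian2007}
H.~R. Varian. Position auctions. \emph{International Journal of Industrial Organization}, 25, 2007.

\end{thebibliography}

\end{document}
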